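# Exact limits on detecting phase synchronization from a univariate signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noisy phase oscillator is driven by an unobserved one through an arbitrary smooth function of their phase difference. The drive is shown to be undetectable exactly when the two oscillators have equal natural frequencies and equal phase diffusion coefficients. Otherwise the phase increment over any fixed lag is non-Gaussian, and the sampled phase determines both frequencies, both noise levels and the coupling function. A single normality test detects the drive. For a noisy driver it needs a record length of optimal order.

---

Whether a rhythm runs freely or follows another one is a basic question in the analysis of oscillatory data [1]. With *records of both oscillators*, the direction of the coupling and the coupling function can be reconstructed by established techniques [2–4].

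With a *record of the driven oscillator only*, much less is known. Janson *et al.* [5] analyzed return times, and Hramov *et al.* [6] used a drive of varying frequency. Rossberg, Bartholomé, Voss and Timmer [7] made use of the internal noise. They recognize soft locking by a multimodal distribution of phase increments, and hard locking by a saturating increment variance. Their two tests assume weak internal noise and a much quieter driver. The first also needs the locking ratio and a lag between two well separated time scales. No error probabilities are derived.

Later work supplies parts of a theory. Mori and Kori [8] infer an effective coupling strength and noise level from one of two identical, mutually coupled oscillators, in linear approximation. Ekren and Nadtochiy [9] prove that maximum likelihood is consistent for partially observed diffusions on a torus, up to a class of indistinguishable parameters that must be found for each model. Bi, Zhang and Calhoun [10] treat a linear autoregression with a weak hidden drive. Its local spectral divergence from an undriven model is quartic in the coupling, with a coefficient that vanishes quadratically when two time scales merge.

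In this Letter, the univariate problem is solved for the nonlinear phase model of Ref. [7], extended to an arbitrary coupling function. No weak-noise limit or separation of time scales is assumed. The undetectable drives are classified first. A two-step procedure then treats all others: the first step detects the drive, and the second determines whether it locks the phase. The theory is presented for $1:1$ coupling, and the $n:m$ case and an example follow.

As in Ref. [7], the unwrapped phase $\phi_1$ is assumed to have been extracted from the signal. The model is

$$
\dot\phi_1=\omega_1+\Gamma(\theta)+\xi_1,\qquad \dot\phi_2=\omega_2+\xi_2,\qquad \theta=\phi_1-\phi_2 . \tag{1}
$$

The $\xi_k$ are independent Gaussian white noises whose integrals over a time $t$ have variance $2D_kt$, with $D_1>0$ and $D_2\ge0$. The function $\Gamma$ is smooth and periodic. Its mean is absorbed into $\omega_1$, and its minimal period is $\ell$ (any period, if $\Gamma=0$). Reference [7] has $\Gamma=-K\sin\theta$. Put

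$$
\Delta=\omega_1-\omega_2,\qquad \delta=D_2-D_1,\qquad D=D_1+D_2 .
$$

Brackets $\langle\cdot\rangle$ denote the average over a period, and $\partial$ or a prime the derivative in $\theta$. The relative phase modulo $\ell$ has generator $L=D\partial^2+(\Delta+\Gamma)\partial$. It is taken to be stationary, with density $\rho>0$ normalized by $\langle\rho\rangle=1$. The data are the increments

$$
\psi_j=\phi_1(j\tau)-\phi_1((j-1)\tau),\qquad j=1,\dots,N,
$$

for one arbitrary lag $\tau>0$. Three cases are distinguished:

- The oscillator is *free* if $\Gamma=0$.
- The drive is *masked* if $\Gamma\ne0$ and $\Delta=\delta=0$.
- The drive is *exposed* if $\Gamma\neq0$ and $(\Delta,\delta)\ne(0,0)$.

**Theorem 1.** *For a masked drive, $\phi_1$ has exactly the law of the free oscillator with the same $\omega_1$ and $D_1$. For an exposed drive, $\psi_1$ is non-Gaussian for every $\tau>0$.*

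The first statement is a version on the circle of the Brownian Burke theorem [11,12]. The new part is the second: this is the only way to hide a drive, and any single lag reveals all others.

The proof uses the moment generating function at large argument. By the Feynman–Kac formula, weighting with $e^{k\psi_1}$ replaces $L$ by

$$
L_k=L+k(\omega_1+\Gamma+2D_1\partial)+D_1k^2 .
$$

Put $p=\Gamma/(2D_1)$, $u=\exp\int_0^\theta p$ and $w=\rho/u$. Both $u$ and $w$ are positive and periodic. Conjugation with $u$ turns $\Gamma+2D_1\partial$ into $2D_1\partial$, and $L$ into

$$
H=uLu^{-1}=D\partial^2+(\Delta-2D_2p)\partial+V,\qquad V=\delta p^2-Dp'-\Delta p . \tag{2}
$$

The kernel of $H$ is spanned by $u$. With $T(s)=\exp(\tau H+s\partial)$ and $s_j=2D_1\tau k_j$,

$$
\mathrm E\,e^{\sum_j k_j\psi_j}=e^{\tau\sum_j(\omega_1k_j+D_1k_j^2)}\,\langle w\,T(s_1)\cdots T(s_N)u\rangle . \tag{3}
$$

Use the Fourier basis $e_a=e^{ia\theta}$, where $a\in\Lambda=\kappa\mathbb Z$ and $\kappa=2\pi/\ell$, and write $f_a$ for the coefficients of $f$. The matrix of $H$ is

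$$
H_{aa}=\lambda_a=-Da^2+i\Delta a+\delta\langle p^2\rangle,\qquad
H_{b+j,b}=-2iD_2p_j\,b+V_j\quad(j\ne0). \tag{4}
$$

**Lemma 1.** *The operators $T(s)$ are bounded on $L^2$, uniformly for real $s$. As $s\to+\infty$, for $f\in L^2$ and $a\neq b$,*

$$
T(s)f-\sum_c e^{ics+\tau\lambda_c}f_c\,e_c\to0\quad\text{in }L^2, \tag{5}
$$

$$
s\,T_{ab}(s)=\frac{\tau H_{ab}}{i(a-b)}\left(e^{ias+\tau\lambda_a}-e^{ibs+\tau\lambda_b}\right)+o(1). \tag{6}
$$

*Proof.* Let $\beta=s/\tau$. Since $\partial$ is skew, integration by parts gives

$$
\mathrm{Re}\langle \bar f\,(H+\beta\partial)f\rangle\le-D\|f'\|_2^2+C\|f\|_2\|f'\|_2+C\|f\|_2^2\le C'\|f\|_2^2 .
$$

Hence $\|e^{t(H+\beta\partial)}\|\le e^{C't}$ for all real $\beta$. The same estimate holds, locally uniformly, for complex coefficients with $\mathrm{Re}\,D>0$.

The function $(H-\lambda_b)e_b$ has no component along $e_b$. So there is a smooth $y$ with $(\partial-ib)y=-(H-\lambda_b)e_b$. Then $z=e_b+y/\beta$ satisfies

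$$
(H+\beta\partial-\lambda_b-ib\beta)z=(H-\lambda_b)y/\beta .
$$

Duhamel's formula gives $T(s)e_b=e^{ibs+\tau\lambda_b}e_b+O(1/s)$, and Eq. (5) follows by density.

Finally, $T(s)$ commutes with $\tau H+s\partial$, so $is(a-b)T_{ab}=\tau(TH-HT)_{ab}$. Inserting Eq. (5) gives Eq. (6). ∎

By Eq. (5), for every real $\nu$ the strong limit

$$
M_\nu=\lim_{R\to\infty}\frac1R\int_0^R e^{-i\nu s}T(s)\,ds \tag{7}
$$

exists. It equals $e^{\tau\lambda_\nu}$ times the projection on $e_\nu$ if $\nu\in\Lambda$, and zero otherwise. In particular, the function

$$
F(s)=\langle wT(s)u\rangle
$$

is bounded on the real line and does not tend to zero as $s\to+\infty$, since its average is $e^{\tau\lambda_0}w_0u_0>0$.

Two moment identities are also needed. Stationarity means $(\Delta+\Gamma)\rho-D\rho'=v$ for a constant $v$. Averaging gives $v=\Delta+\langle\rho\Gamma\rangle$. Dividing by $\rho$ before averaging gives $\Delta=v\langle1/\rho\rangle$. Therefore

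$$
\mathrm E\psi_1-\omega_1\tau=-\tau\Delta\,\frac{\langle(\rho-1)^2/\rho\rangle}{\langle1/\rho\rangle}. \tag{8}
$$

The fraction is positive if $\Gamma\neq0$, because $\rho$ is then not constant.

If $\Delta=0$, then $D\rho'=\Gamma\rho$, and $L$ is self-adjoint with weight $\rho$. The second-order term in $k$ of $\langle\rho\,e^{\tau L_k}1\rangle$ contains

$$
\langle\rho(\Gamma+2D_1\partial)e^{tL}\Gamma\rangle=\frac{\delta}{D}\langle\rho\,\Gamma e^{tL}\Gamma\rangle ,
$$

and gives

$$
\operatorname{var}\psi_1-2D_1\tau=\frac{2\delta}{D}\int_0^\tau(\tau-t)\,\langle\rho\,\Gamma e^{tL}\Gamma\rangle\,dt\qquad(\Delta=0). \tag{9}
$$

The integral is positive if $\Gamma\ne0$.

*Proof of Theorem 1.* For a masked drive, $\rho\propto u$, so $w$ is constant, and $H=D\partial(\partial-p)$. Thus $\langle T(s)f\rangle=\langle f\rangle$, and the last factor in Eq. (3) equals 1. This holds for all $N$ and $\tau$, which proves the first statement.

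Conversely, let $\Gamma\ne0$ and let $\psi_1$ be Gaussian. By Eq. (3), $F(s)=\exp(As+Bs^2)$ with real $A,B$. Since $F$ is bounded and does not tend to zero, $A=B=0$. So $\psi_1$ has mean $\omega_1\tau$ and variance $2D_1\tau$. Equation (8) forces $\Delta=0$, and Eq. (9) then forces $\delta=0$. ∎

The first step of the procedure can therefore be a test of normality. Following the idea of Epps and Pulley [13], it is based on the characteristic function. Fix $k_0>0$, put $\|f\|^2=k_0^{-1}\int_0^{k_0}|f(k)|^2dk$, and define

$$
\chi_N(k)=\frac1N\sum_{j=1}^Ne^{ik\psi_j},\qquad d(f)=\inf_{\mu\in\mathbb R,\ \sigma\ge0}\big\|f-e^{i\mu k-\sigma k^2}\big\| .
$$

A drive is reported if

$$
d(\chi_N)>\sqrt{8\ln(2/\alpha)/N}. \tag{10}
$$

No parameter of the model enters this rule.

**Theorem 2.** *Let $0<\alpha\le1/4$.*

*(a) For a free oscillator and any $N$, the test (10) reports a drive with probability at most $\alpha$. It misses an exposed drive with a probability that is exponentially small in $N$.*

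*(b) Let $\Gamma=K\Gamma_0$ with a fixed $\Gamma_0\neq0$. Let $(K,\Delta,D_1,D_2)$ range over a compact set on which $D_1,D_2>0$. There are constants $C_1,C_2>0$, depending only on this set and on $\Gamma_0,\tau,k_0$, such that the following holds whenever*

$$
\varepsilon=K^2\sqrt{\Delta^2+\delta^2}>0 .
$$

*The test misses the drive with probability at most $\alpha$ if*

$$
N\tau\ge C_1\,\varepsilon^{-2}\ln(1/\alpha).
$$

*No test on a record shorter than $C_2\,\varepsilon^{-2}\ln(1/\alpha)$ keeps both error probabilities at most $\alpha$. This is true even if the test observes $\phi_1$ continuously and only has to decide between the given model and the same model with $K=0$.*

The record length that is necessary and sufficient is thus of order

$$
\frac{\ln(1/\alpha)}{K^4\left[(\omega_1-\omega_2)^2+(D_1-D_2)^2\right]} . \tag{11}
$$

This is a nonlinear counterpart of the local law in Ref. [10]. It is not restricted to weak coupling, and its lower bound applies to all tests.

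*Proof of (a).* Let $\chi$ be the characteristic function of $\psi_1$. The functions $X_j=e^{ik\psi_j}$ are unit vectors for $\|\cdot\|$. The chain $\theta(j\tau)$ has a positive continuous transition density, so it mixes at a uniform geometric rate. Hence

$$
q(\theta)=\sum_{j\ge1}\big(\mathrm E[X_j\mid\theta(0)=\theta]-\chi\big)
$$

satisfies $\|q\|\le Q$. The bound $Q$ is locally uniform in the parameters, and $Q=0$ for a free oscillator. The vectors $X_j-\chi+q(\theta(j\tau))-q(\theta((j-1)\tau))$ are martingale differences of norm at most $2+2Q$.

Pinelis' inequality [14] states that a sum of $N$ Hilbert-space martingale differences of norm at most $b$ has norm at least $x$ with probability at most $2e^{-x^2/(2Nb^2)}$. Therefore

$$
\mathrm P\big(\|\chi_N-\chi\|>2Q/N+r\big)\le2\exp\!\left[-\frac{Nr^2}{8(1+Q)^2}\right]. \tag{12}
$$

Also $|d(\chi_N)-d(\chi)|\le\|\chi_N-\chi\|$. For a free oscillator $d(\chi)=0$, which gives the level $\alpha$.

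For an exposed drive it remains to show that $d(\chi)>0$. Suppose that functions $e^{i\mu k-\sigma k^2}$ converge in norm to $\chi$. Their parameters stay bounded, since otherwise a subsequence would converge weakly to zero. So $\chi$ is Gaussian on $[0,k_0]$, and everywhere because it is entire. This contradicts Theorem 1. ∎

*Proof of (b), sufficiency.* By Eq. (12), it is enough to show $d(\chi)\ge c\,\varepsilon$ with a uniform $c>0$. A change of $\omega_1$ at fixed $\Delta$ only shifts $\psi_1$, so let $\omega_1=0$.

By analytic perturbation theory [15], $F$ is entire in $s$ and holomorphic in $x=(K,\Delta,\delta,D_1)$ near real parameter values. The estimate in Lemma 1 and Cauchy's inequalities bound its $x$-derivatives uniformly for real $s$.

We have $F=1$ for $K=0$ and for $\Delta=\delta=0$. The term of $F$ linear in $K$ is linear in $\Gamma_0$ and invariant under shifts of $\Gamma_0$, so it vanishes because $\langle\Gamma_0\rangle=0$. Taylor's formula with integral remainder now gives

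$$
F(s)-1=K^2\,[\Delta\,F_1(s,x)+\delta\,F_2(s,x)] . \tag{13}
$$

Here $F_1$ and $F_2$ are jointly continuous, entire in $s$, and bounded for real $s$.

Suppose that $d(\chi)/\varepsilon\to0$ along a sequence of parameters. Pass to a subsequence on which $x\to x_*$ and $(\Delta,\delta)/\sqrt{\Delta^2+\delta^2}\to(\eta_1,\eta_2)$. By continuity $d=0$ at $x_*$, so $\varepsilon\to0$ by part (a). Moreover,

$$
(F-1)/\varepsilon\to F_*=\eta_1F_1(\cdot,x_*)+\eta_2F_2(\cdot,x_*),
$$

locally uniformly in complex $s$.

Since $\chi(k)=e^{-D_1\tau k^2}F(2iD_1\tau k)$, there are real $\mu,\sigma$ along the sequence with

$$
\big\|F(2iD_1\tau k)-e^{i\mu k-\sigma k^2}\big\|=o(\varepsilon).
$$

As $F-1=O(\varepsilon)$, we get $\mu,\sigma\to0$. Linear independence of $ik$ and $k^2$ then gives $\mu,\sigma=O(\varepsilon)$. Dividing by $\varepsilon$ and taking a further subsequence shows that $F_*$ agrees on a segment with a polynomial without constant term. But $F_*$ is entire and bounded on the real line. Hence $F_*=0$.

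The fraction in Eq. (8), divided by $K^2$, extends to a positive continuous function of $x$. Indeed, at $K=0$ the derivative $\rho_1=\partial\rho/\partial K$ solves $\Delta\rho_1-D\rho_1'+\Gamma_0=\text{const}$, so $\rho_1\neq0$. Thus the vanishing of $dF_*/ds$ at $s=0$ forces $\eta_1=0$. Then $\Delta=0$ at $x_*$, and $F_*=\pm F_2(\cdot,x_*)$.

At $\Delta=0$, Eq. (9) and continuity show that $d^2F_2/ds^2$ at $s=0$ is a positive multiple of $\int_0^\tau(\tau-t)\langle\rho\,\Gamma_0e^{tL}\Gamma_0\rangle dt>0$. This contradicts $F_*=0$. ∎

*Proof of (b), necessity.* The standard second-moment method is used. Let $\mathrm P$ and $\mathrm P_0$ be the laws of the observed increments with and without coupling, and let $\mathcal R_t$ be their likelihood ratio on $[0,t]$. Put $B(t)=\phi_1(t)-\phi_1(0)-\omega_1t$. By Girsanov's theorem, $\mathcal R_t$ is the average of

$$
\exp\left[\frac1{2D_1}\int_0^t\Gamma(\theta)\,dB-\frac1{4D_1}\int_0^t\Gamma(\theta)^2\,dt'\right]
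$$

over the hidden noise and over $\theta(0)\sim\rho$.

Write $\mathcal R_t^2$ as an average over two independent copies of the driver, with relative phases $\theta$ and $\vartheta$. A second application of Girsanov's theorem gives $\mathrm E_0\mathcal R_t^2=\langle\rho(\theta)\rho(\vartheta)\,e^{t\mathcal L}1\rangle$, where

$$
\mathcal L=D(\partial_\theta^2+\partial_\vartheta^2)+2D_1\partial_\theta\partial_\vartheta+[\Delta+\Gamma(\theta)+\Gamma(\vartheta)](\partial_\theta+\partial_\vartheta)+\frac{\Gamma(\theta)\Gamma(\vartheta)}{2D_1}.
$$

For $D_2>0$ this operator is elliptic on the torus. Its principal eigenvalue $g$ is algebraically simple, has positive eigenfunctions, and is analytic in the parameters [15]. Comparison with the positive eigenfunction gives $\ln\mathrm E_0\mathcal R_t^2=gt+O(1)$. Hence $g\ge0$ always, and $g=0$ for $\Delta=\delta=0$ by Theorem 1.

Let $h$ be the adjoint eigenfunction with $\langle h\rangle=1$. Then $h=1+O(K)$, and

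$$
g=\langle h\,\mathcal L1\rangle=\frac{K^2}{2D_1}\langle h\,\Gamma_0(\theta)\Gamma_0(\vartheta)\rangle=O(K^3).
$$

Since $g\geq0$ for both signs of $K$, the cubic term vanishes. So $g/K^4$ is analytic, nonnegative, and zero at $\Delta=\delta=0$. It therefore vanishes there to second order, and $g\le C\varepsilon^2$ on the compact set.

By Jensen's inequality, the relative entropy $\mathrm{KL}_t=\mathrm E\ln\mathcal R_t$ is at most $gt+O(1)$. It is superadditive in $t$, because the increments are stationary under $\mathrm P$ and independent under $\mathrm P_0$. Thus $\mathrm{KL}_t\le gt\le C\varepsilon^2t$ for every $t$. By the data-processing inequality, a test with both errors at most $\alpha$ requires

$$
\mathrm{KL}_t\ge(1-2\alpha)\ln\frac{1-\alpha}{\alpha}\ge\tfrac13\ln(1/\alpha).\qquad∎
$$

A positive test establishes coupling, which need not amount to locking. The second step has to decide whether $\Delta+\Gamma(\theta)$ changes sign, and how concentrated $\rho$ is. These questions can be answered for every exposed drive, however coarse the sampling.

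**Theorem 3.** *For an exposed drive and any fixed $\tau>0$, the law of $(\psi_1,\psi_2,\dots)$ determines $\omega_1,\omega_2,D_1,D_2$ and $\Gamma$ among all models (1). The only ambiguity is the shift $\Gamma(\theta)\to\Gamma(\theta+\theta_0)$ of the hidden phase.*

The proof adapts the comparison of linear representations known for finite hidden Markov chains [16]. It needs an irreducibility property that fails precisely for a masked drive. Draw an arrow $b\to a$ between distinct points of $\Lambda$ if $H_{ab}\ne0$.

**Lemma 2.** *For an exposed drive, every point of $\Lambda$ can be reached from every other one along arrows.*

*Proof.* Let $J$ be the set of $j\ne0$ with $(D_2p_j,V_j)\neq(0,0)$. Then $J=-J$. By Eq. (4), for each $j\in J$ the arrow $b\to b+j$ is missing for at most one $b$.

The set $J$ generates $\Lambda$. Otherwise $H$ would commute with a shift by a proper fraction of $\ell$. This shift would multiply the null vector $u$ by a constant, and would thus be a period of $p=u'/u$.

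First let $J=\{\pm\kappa\}$. If $D_2=0$, no arrow is missing. If $D_2>0$, then $p$ is a single harmonic, and $0=V_{2\kappa}=\delta p_\kappa^2$ gives $\delta=0$. Hence $\Delta\ne0$, and $H_{ab}=-(\Delta+iDa)p_{a-b}\neq0$ for $a-b=\pm\kappa$. Again no arrow is missing.

Otherwise $J$ contains elements $0<j_1<j_2$. Suppose that no arrow leaves some nonempty proper subset $S\subset\Lambda$. For each $j\in J$, at most one $b\in S$ then has $b+j\notin S$. Since $J$ generates $\Lambda$, the indicator of $S$ is eventually constant in both directions.

If its two limits differed, one of the steps $\pm j_2$ would leave $S$ in each of the $j_2/\kappa\ge2$ residue classes. So either $S$ or its complement is finite. That finite set must be a single arithmetic progression with difference $j_1$, and also one with difference $j_2$. It is therefore a single point.

If $S=\{b\}$, the column $b$ of $H$ vanishes off the diagonal, so $V-2iD_2bp$ is constant. Then its real part $V$ is constant, and $0=\langle Vp'\rangle=-D\langle p'^2\rangle$. This is false.

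If $S=\Lambda\setminus\{a\}$, the row $a$ vanishes off the diagonal, so $V+2D_2p'-2iD_2ap$ is constant. Its real part is $\delta(p^2+p')-\Delta p$. Multiplying by $p'$ and averaging gives $\delta=0$, and then $\Delta=0$. The drive would be masked. ∎

*Proof of Theorem 3.* Let a second model, marked by tildes, give the same law. By Theorem 1, its drive is also exposed. The functions $F$ and $\tilde F$ are bounded and do not tend to zero. So Eq. (3) with $k\to+\infty$ gives $\tilde D_1=D_1$ and $\tilde\omega_1=\omega_1$.

Call a finite product of operators $T(s)$ and $M_\nu$, with real $s$ and $\nu$, a *word*. By Eqs. (3) and (7),

$$
\langle wXu\rangle=\langle\tilde w\tilde X\tilde u\rangle\quad\text{for every word }X. \tag{14}
$$

By Eq. (6), an arrow $b\to a$ implies $T_{ab}(s)\ne0$ for some $s$. Also $w_0u_0>0$. Following paths of arrows from $a$ to $0$ and from $0$ to $a$, Lemma 2 thus provides words $X_a,Y_a$ with

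$$
\langle wX_ae_a\rangle\ne0,\qquad (Y_au)_a\ne0\qquad(a\in\Lambda).
$$

Apply Eq. (14) to $X_aM_aY_a$ and $X_aM_a^2Y_a$. This shows that $a\in\tilde\Lambda$ and $e^{\tau\tilde\lambda_a}=e^{\tau\lambda_a}$. By symmetry, $\tilde\Lambda=\Lambda$. Comparing moduli in Eq. (4) gives $\tilde D=D$ and $\tilde\lambda_0=\lambda_0$. In particular, $\tilde D_2=D_2$.

Put $c_a=(\tilde Y_a\tilde u)_a/(Y_au)_a$. The word $X_aM_aY_a$ shows that $c_a\ne0$ and $\langle\tilde w\tilde X_ae_a\rangle=\langle wX_ae_a\rangle/c_a$. The words $X_aM_a$ and $X_aM_aT(s)M_bY_b$ then give $\tilde u_a=c_au_a$ and $\tilde T_{ab}=c_aT_{ab}/c_b$. The parenthesis in Eq. (6) is the same in both models and does not tend to zero. Hence

$$
\tilde H_{ab}=c_aH_{ab}/c_b\qquad(a\ne b). \tag{15}
$$

So far sampling leaves an aliasing ambiguity in $\Delta$. The null vectors remove it, since

$$
0=(\tilde H\tilde u)_a-c_a(Hu)_a=ia(\tilde\Delta-\Delta)\,c_au_a .
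$$

As $u$ is not constant, $\tilde\Delta=\Delta$. Thus $\tilde\omega_2=\omega_2$.

It remains to recover $\Gamma$. By Eq. (15), both models have the same set $J$. For $j\in J$ and large $b$,

$$
r_j(b)=\frac{c_{b+j}}{c_b}=\frac{\tilde H_{b+j,b}}{H_{b+j,b}}
$$

is a ratio of nonzero polynomials in $b$ of degree at most one. Since $p$ and $V$ are real, replacing $j$ by $-j$ keeps the degrees and conjugates the ratio of the leading coefficients. The identity $r_j(b)\,r_{-j}(b+j)=1$ therefore shows that the two degrees are equal, and that $\gamma_j=\lim_{b\to+\infty}r_j(b)$ has modulus one.

Because $J$ generates $\Lambda$, the limit of $c_{b+j}/c_b$ exists for all $j\in\Lambda$ and is multiplicative in $j$. Hence $\gamma_j=e^{ij\theta_0}$ for some $\theta_0$.

If $D_2>0$, the coefficients of $b$ in Eq. (4) give $\tilde p_j=e^{ij\theta_0}p_j$ for all $j$. If $D_2=0$, Eq. (4) and $\tilde\lambda_0=\lambda_0$ give $\tilde V(\theta)=V(\theta+\theta_0)$. Then $\tilde H$ is the shifted $H$, and $\tilde u$ is proportional to the shifted $u$. In both cases $\tilde\Gamma(\theta)=\Gamma(\theta+\theta_0)$. ∎

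Theorem 3 yields a consistent second step in any compact, continuously parametrized family of models. An example is given by trigonometric polynomials $\Gamma$ of bounded degree, with bounded parameters and $D_1$ bounded away from zero. For blocks of $r$ consecutive increments, take the normalized $L^2$ distance on $[0,k_0]^r$ between the empirical and the model characteristic functions. Sum these distances with weights $2^{-r}$, and minimize over the family.

By the ergodic theorem, the minimum tends to zero almost surely. By continuity and analyticity, every limit point of the minimizers has the true law. For an exposed drive, it is therefore the true model up to $\theta_0$. For sinusoidal coupling, the locking condition $|\Delta|<|K|$ is thus eventually decided correctly, unless equality holds.

In the $n:m$ case, the coupling is a function of $m\phi_1-n\phi_2$. Replacing $\phi_2$ by $(n/m)\phi_2$ restores the form (1), so all three theorems apply. The drive is masked exactly when

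$$
m\omega_1=n\omega_2\qquad\text{and}\qquad m^2D_1=n^2D_2 .
$$

The test (10) needs neither integer. If the coupling function has minimal period $2\pi$, Theorem 3 recovers $m$ from $\ell=2\pi/m$. The integer $n$ enters only through the rescaled $\omega_2$ and $D_2$, so no method can recover it separately.

As an example, take $\Gamma=-K\sin\theta$ with $K>0$ and $\Delta=0$. Then $\rho=e^{(K/D)\cos\theta}/I_0(K/D)$, where $I_0$ is the modified Bessel function. The equation $Lf=-\Gamma$ is solved by $f'=-1+1/(\rho\langle1/\rho\rangle)$. Inserting this into Eq. (9) gives

$$
\lim_{\tau\to\infty}\frac{\operatorname{var}\psi_1}{2\tau}=D_2+\frac{D_1-D_2}{I_0(K/D)^2}.
$$

(See Refs. [17,18] for such diffusion coefficients.) For $D_2\ll D_1$ and $K\gg D$, this is the suppression of phase diffusion used in Ref. [7]. For $D_2>D_1$, locking enhances the diffusion and the variance does not saturate, but the test (10) still detects the drive. For $D_2=D_1$, the density $\rho$ becomes arbitrarily narrow as $K/D\to\infty$, while $\phi_1$ remains exactly a free oscillator in law.

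The results concern the phase model (1), and no simulations or measurements are reported. Errors of phase extraction are not modeled, and non-Gaussian internal noise could also trigger the test. The constants in Theorem 2(b) are not computed, its lower bound needs $D_2>0$, and no convergence rate is claimed for the second step.

In summary, a hidden drive in the model (1) leaves no trace if it matches the driven oscillator in both frequency and phase diffusion. In all other cases it is detected by one normality test at an arbitrary lag, and it is determined completely by the sampled phase. For a noisy driver, the record length needed for detection has the order (11), which no method can improve.

---

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization* (Cambridge University Press, 2001).

[2] M. G. Rosenblum and A. S. Pikovsky, Phys. Rev. E **64**, 045202 (2001).

[3] T. Stankovski, T. Pereira, P. V. E. McClintock, and A. Stefanovska, Rev. Mod. Phys. **89**, 045001 (2017).

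[4] B. Dönmez and B. Rink, arXiv:2605.08993.

[5] N. B. Janson, A. G. Balanov, V. S. Anishchenko, and P. V. E. McClintock, Phys. Rev. Lett. **86**, 1749 (2001).

[6] A. E. Hramov, A. A. Koronovskii, V. I. Ponomarenko, and M. D. Prokhorov, Phys. Rev. E **75**, 056207 (2007).

[7] A. G. Rossberg, K. Bartholomé, H. U. Voss, and J. Timmer, Phys. Rev. Lett. **93**, 154103 (2004).

[8] F. Mori and H. Kori, arXiv:1308.6140.

[9] I. Ekren and S. Nadtochiy, arXiv:2412.03380.

[10] Y. Bi, C. Zhang, and V. D. Calhoun, arXiv:2603.20917.

[11] N. O'Connell and M. Yor, Stochastic Process. Appl. **96**, 285 (2001).

[12] M. Shkolnikov, arXiv:1504.06211; N. O'Connell, arXiv:1910.03389.

[13] T. W. Epps and L. B. Pulley, Biometrika **70**, 723 (1983).

[14] I. Pinelis, Ann. Probab. **22**, 1679 (1994), Theorem 3.5.

[15] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Chaps. VII and IX.

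[16] H. Ito, S. Amari, and K. Kobayashi, IEEE Trans. Inf. Theory **38**, 324 (1992).

[17] S. Lifson and J. L. Jackson, J. Chem. Phys. **36**, 2410 (1962).

[18] R. M. Amro, B. Lindner, and A. B. Neiman, Phys. Rev. Lett. **115**, 034101 (2015).
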